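# Elliptic law under Lindeberg's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random matrices whose pairs of entries $(X_{ij},X_{ji})$ are independent but not identically distributed. We prove the elliptic law, in probability, under Lindeberg's condition, provided that the covariances are normalized and form a weighted graph which expands sets of linear size. No density, no higher moment and no rate of sparsity are required. In particular, the law holds for correlated $\pm1$ entries placed on any regular graph whose nontrivial eigenvalues are small compared with its degree, however slowly the degree grows. Neither Lindeberg's condition nor the expansion hypothesis can be deleted.

## 1. Introduction

Let $X=X_n=(X_{ij})_{i,j=1}^n$ be a complex random matrix, with the normalization included in the entries. Put $\sigma_{ij}^2=\mathbb E|X_{ij}|^2$, $w_{ii}=0$ and
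$$
w_{ij}=\min_{|a|^2+|b|^2=1}\mathbb E|aX_{ij}+bX_{ji}|^2\qquad(i\ne j).
$$
For a real centered pair with common variance $\sigma^2$ and correlation $r$, this equals $\sigma^2(1-|r|)$. For $T\subset[n]$ write
$$
w(i,T)=\sum_{j\in T}w_{ij},\qquad \Gamma_\theta(T)=\{i:\ w(i,T)\ge\theta\}.
$$
We say that conditions **(C)** hold if:

a) The pairs $(X_{ij},X_{ji})$, $i<j$, and the diagonal entries are jointly independent and centered.

b) For some $\rho\in\mathbb C$,
$$
\frac1n\sum_i\Big(\Big|\sum_j\sigma_{ij}^2-1\Big|+\Big|\sum_j\sigma_{ji}^2-1\Big|+\Big|\sum_j\mathbb EX_{ij}X_{ji}-\rho\Big|\Big)\to0 .
$$

c) (Lindeberg) For every $\varepsilon>0$, $\ \frac1n\sum_{i,j}\mathbb E|X_{ij}|^2\mathbf 1(|X_{ij}|>\varepsilon)\to0$.

d) (Expansion) There is $\gamma>0$ with the following property. For every $\delta>0$ there is $\theta>0$ such that, for large $n$,
$$
|\Gamma_\theta(T)|\ge\min\{|T|+\gamma n,\ (1-\delta)n\}\qquad\text{whenever }|T|\ge\delta n .
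$$

Let $\mu_\rho$ be the image of the uniform law on the unit disc under $\zeta\mapsto\zeta+\rho\bar\zeta$. For $|\rho|<1$ it is uniform on an ellipse with semiaxes $1\pm|\rho|$. For $|\rho|=1$ it is a rotated semicircle law.

**Theorem 1.1 (Elliptic law).** *Let $X_n$ satisfy* **(C)**, *and let $F_n$ be nonrandom with $\operatorname{rk}F_n=o(n)$ and $\|F_n\|_{HS}^2=O(n)$. Then the empirical measure $\mu_n$ of the eigenvalues of $X_n+F_n$ converges weakly in probability to $\mu_\rho$.*

Condition d) holds if $w_{ij}\ge c/n$ for all $i\neq j$, or only on a periodic band of width $cn$. It also allows very sparse deterministic supports.

**Corollary 1.2.** *Let $G_n$ be a $d_n$-regular graph on $[n]$ whose adjacency eigenvalues, apart from one eigenvalue $d_n$, are $o(d_n)$ in modulus. Let $\xi_1,\xi_2$ be centered, with unit variances, $\mathbb E\xi_1\xi_2=\rho$ and $|\mathbb E\xi_1\bar\xi_2|<1$. On the edges of $G_n$ let the pairs $(X_{ij},X_{ji})$, $i<j$, be independent copies of $d_n^{-1/2}(\xi_1,\xi_2)$, and let all other entries vanish. Then $\mu_n\to\mu_\rho$ weakly in probability.*

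Indeed, the spectral assumption forces $d_n\to\infty$, which gives c). It also shows that all but $o(n)$ vertices have at least $\delta d_n/2$ neighbours in any set of size at least $\delta n$, which gives d).

The elliptic law goes back to Girko [8] and, for Gaussian matrices, to Sommers, Crisanti, Sompolinsky and Stein [20]. Naumov [14] proved it for real i.i.d. pairs with four moments. Nguyen and O'Rourke [15] needed only two moments, obtained almost sure convergence, and treated a family of complex pairs. Götze, Naumov and Tikhomirov [9] allowed different laws with equal variances and uniformly integrable squares. Carpenter and O'Rourke [1] treated i.i.d. pairs diluted by Bernoulli$(p)$ variables when $np\ge n^{q_n}$ and $q_n\log\log n\to\infty$. They conjectured that $np\to\infty$ suffices, as it does for the circular law [16, 19]. All these ensembles satisfy **(C)** with $w_{ij}\ge c/n$, and so does the diluted ensemble for every $np\to\infty$.

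For independent entries with variances $O(1/n)$, variance profiles were studied in [3]. The closest result for correlated pairs is due to Han and Song [10]. They prove the elliptic law almost surely for every symmetric doubly stochastic profile with vanishing entries. They assume that the pairs are multiples of copies of one pair $(U,V)$ which has a bounded density and satisfies $\mathbb E|UV|^2<\infty$. Theorem 1.1 restricts the profile by d), but drops the common law, the density and the mixed moment.

**Remark 1.3.** Condition c) cannot be deleted. In the diluted ensemble with $np$ fixed, a positive fraction of the rows vanish, so $\mu_n$ keeps an atom at $0$.

Condition d) cannot be deleted either. Let $W\to\infty$ and $W=o(n)$. Take independent centered Gaussian entries with
$$
\sigma_{ij}^2=\frac{2e^{4(j-i)/W}}{W\sinh 4}\,\mathbf 1(0<|i-j|\le W).
$$
Then a)–c) hold with $\rho=0$. Conjugation by $\operatorname{diag}(e^{2j/W})$ removes the exponential factor. Schur's inequality then gives $\mathbb E\int|\lambda|^2d\mu_n\le4/\sinh4<1/2$, so the circular law fails.

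We have not been able to decide whether a)–c) alone suffice when $\sigma_{ij}=\sigma_{ji}$. In particular, our theorem does not cover bands of width $o(n)$, or matrices that are complex symmetric or antisymmetric. It also does not give almost sure convergence.

Condition d) is a weighted form of robust expansion [11] and of broad connectivity [18, 2]. The use of expansion to spread almost null vectors follows [12, 16]. Distances and decoupling are used as in [4, 17, 21, 14], and the replacement of the operator norm by the Hilbert–Schmidt norm is in the spirit of [13]. From [19] we take two ideas: a subexponential bound on the least singular value is enough, and a fresh row and column tend to remove a small singular value. The main new steps are Lemma 3.4, Proposition 3.5, Lemma 3.8 and Proposition 4.2.

We denote singular values by $s_1(A)\ge\dots\ge s_n(A)$, and $N(A,\eta)$ is the number of them not exceeding $\eta$. Subvectors and submatrices are written $u_T$ and $A_{S,T}$. The matrix $A^{(i)}$ is $A$ without its $i$-th row and column. We put $u\cdot v=\sum u_jv_j$. Finally, $q_\varepsilon(u)$ is the $\lceil(1-\varepsilon)n\rceil$-th largest of the numbers $|u_j|$.

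## 2. Proof of the main result

Let $\nu_n(z)$ be the empirical measure of the singular values of $X+F-zI$. The logarithmic potential of $\mu_n$ is
$$
U_n(z)=-\int\log|z-\lambda|\,\mu_n(d\lambda)=-\int\log x\ \nu_n(z)(dx).
$$
We compare it with the potential of a Gaussian matrix, as in [14, 22].

*Proof of Theorem 1.1.* Let $\hat X$ be $n^{-1/2}e^{i\arg(\rho)/2}$ times a real Gaussian elliptic matrix with correlation $|\rho|$, or times a GUE matrix if $|\rho|=1$. It satisfies **(C)**. Its spectral measure $\hat\mu_n$ tends to $\mu_\rho$ in probability, by [14] or by Wigner's theorem. Let $\hat U_n$ be its potential.

Take $z$ uniform on the disc $\{|z|\le R\}$ and independent of both matrices. By Theorem 5.1, their singular value measures have the same limit. The second moments of these measures are bounded in expectation. Hence, for every $\eta>0$, the integrals of $\log\max(x,\eta)$ have the same limit in probability. Theorem 4.1 allows us to let $\eta\to0$, and so $U_n(z)-\hat U_n(z)\to0$ in probability.

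By Jensen's and Schur's inequalities,
$$
\mathbb E|U_n(z)|^2\le C_R\big(1+n^{-1}\mathbb E\|X+F\|_{HS}^2\big),
$$
and similarly for $\hat U_n$. Therefore $\mathbb E\int_{|z|\le R}|U_n-\hat U_n|\to0$ for every $R$. For smooth compactly supported $f$ we conclude that
$$
\int f\,d(\mu_n-\hat\mu_n)=-\frac1{2\pi}\int\Delta f\,(U_n-\hat U_n)\to0
$$
in probability. Since $\mu_\rho$ is a probability measure, this gives weak convergence. ∎

## 3. Least singular value

In Sections 3 and 4 we assume a), c), d) and, in place of b), only that $\sum\sigma_{ij}^2=O(n)$. These hypotheses are invariant under transposition. Let $M$ be any nonrandom matrix with $\|M\|_{HS}^2=O(n)$. Let $z$ be uniform on $\{|z|\le R\}$ and independent of $X$, and set
$$
A=X+M-zI .
$$
The symbols $\mathbb P$ and $\mathbb E$ include the average over $z$. All statements are for large $n$.

**Theorem 3.1.** *For every $\kappa>0$, $\ \mathbb P(s_n(A)\le e^{-\kappa n})\to0$.*

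### 3.1. The small ball probability

**Lemma 3.2.** *There are $\varepsilon_n\to0$ and symmetric weights $0\le w'_{ij}\le\varepsilon_n^2$, with zero diagonal and row sums at most $1$, which satisfy* d) *and the following bound. If $\max(|a_j|,|b_j|)\ge\mu>0$ for $j\in T$, then for all $\lambda>0$*
$$
\sup_{y\in\mathbb C}\mathbb P\Big(\Big|\sum_{j\ne i}(a_jX_{ij}+b_jX_{ji})-y\Big|\le\lambda\mu\Big)\le\frac{C(\lambda+\varepsilon_n)}{\sqrt{w'(i,T)}} .\tag{3.1}
$$

*Proof.* Choose $\varepsilon_n\to0$ so slowly that c) holds with $\varepsilon_n/3$ in place of $\varepsilon$. Let $\tilde X$ be the difference of two independent copies of $X$. For $i\neq j$ put
$$
\hat w_{ij}=\min_{|a|^2+|b|^2=1}\tfrac12\,\mathbb E|a\tilde X_{ij}+b\tilde X_{ji}|^2\,\mathbf 1\big(|\tilde X_{ij}|^2+|\tilde X_{ji}|^2\le\varepsilon_n^2\big).
$$
Then $\hat w_{ij}\le\min(w_{ij},\varepsilon_n^2)$, and $\sum(w_{ij}-\hat w_{ij})=o(n)$ by c).

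For $\lambda\ge\varepsilon_n$ and $j\in T$,
$$
\mathbb E\min\big(1,|a_j\tilde X_{ij}+b_j\tilde X_{ji}|^2/(\lambda\mu)^2\big)\ge2\hat w_{ij}/\lambda^2 .
$$
Theorem A.1, applied to the real or to the imaginary parts, gives (3.1) with $\hat w$. Smaller values of $\lambda$ follow by monotonicity.

Set $d_i=\sum_j\hat w_{ij}$ and $w'_{ij}=\hat w_{ij}/\max(1,d_i,d_j)$. It remains to check d), and we may assume $\delta\le\gamma$. Choose $K\geq 1$ such that $Z=\{i:d_i>K\}$ has at most $\delta n/8$ elements. Apply d) for $w$, with parameter $\delta/2$, to $T\setminus Z$. From the resulting set $\Gamma_\theta$ remove $Z$ and the $o(n)$ indices with $\sum_j(w_{ij}-\hat w_{ij})\ge\theta/2$. This proves d) for $w'$, with $\gamma/2$ and $\theta/(2K)$. ∎

From now on $w$, $\Gamma_\theta$ and $\gamma$ refer to the new weights, and we assume $\gamma\le1/25$.

The next lemma explains why we average over $z$. For $J\subset[n]$ put $\ell_J=\sum_k\log_+(1/s_k(A_{J,J}))$.

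**Lemma 3.3.** *If the random set $J$ depends only on $X$, then $\mathbb E\ell_J\le C\sqrt{n\,\mathbb E|J|}$.*

*Proof.* Let $\lambda_k$ be the eigenvalues of $(X+M)_{J,J}$. Then
$$
\ell_J=-\log|\det A_{J,J}|+\sum_k\log_+s_k(A_{J,J})\le\sum_k\log_+\frac1{|\lambda_k-z|}+\sqrt{|J|}\,\|A\|_{HS}.
$$
The first sum on the right has $z$-average at most $C|J|$. Apply the Cauchy–Schwarz inequality to the last term. ∎

### 3.2. Almost null vectors

The first estimate is at the scale $n$. It is uniform over vectors of arbitrary size.

**Lemma 3.4.** *For all $\theta,\varepsilon\in(0,1)$ and $K_0\ge1$ there is $\tau>0$ with the following property. Let $Y$ be $X$ plus any nonrandom matrix. Outside an event of probability $e^{-n}$, if $\|Y\|_{HS}^2\le K_0n$, then for all $u\in\mathbb C^n$ and $Q,D\subset[n]$ the inequality*
$$
\|u_{Q^c}\|^2+\|(Yu)_{D^c}\|^2\le\tau^2n\tag{3.2}
$$
*implies*
$$
|\Gamma_\theta(\{j:|u_j|\ge1\})|\le|Q|+|D|+\varepsilon n .
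$$

*Proof. Step 1: reduction.* Suppose that the conclusion fails. Keep each element of $T=\{j:|u_j|\ge1\}$ with probability $\varepsilon/16$. Since $\max w_{ij}\to0$, Chebyshev's and Markov's inequalities produce a set $S\subset T$ with
$$
|S|\le\varepsilon n/8,\qquad |\Gamma_{\theta'}(S)|\ge|\Gamma_\theta(T)|-\varepsilon n/8,\qquad \theta'=\varepsilon\theta/32 .
$$
Replace $D$ by $D\cup S$. Then $I=\Gamma_{\theta'}(S)\setminus D$ has at least $|Q|+3\varepsilon n/4$ elements.

There are at most $8^n$ triples $(Q,S,D)$. Fix one with $S\subset D$ and with this bound on $|I|$. Let $\mathcal E$ be the event that $\|Y\|_{HS}^2\le K_0n$ and that some $u$ satisfies (3.2) and $|u_j|\ge1$ on $S$. It suffices to show that $\mathbb P(\mathcal E)\le(8e)^{-n}$.

Put $K^2=8K_0/\varepsilon$ and $\lambda=K\tau$. Form a matrix $B$ by stacking $Y_{D^c,[n]}$ on the diagonal matrix with entries $K$ on $Q^c$ and $t>0$ on $Q$. Let $\mathcal E_t\subset\mathcal E$ be the event that $u$ can be chosen with $\|Bu\|^2\le2\lambda^2n$. These events increase to $\mathcal E$ as $t\downarrow0$, so we need a bound uniform in $t$.

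For any matrix $B$ with $n$ columns define a measure on $\mathbb C^n$ by
$$
\nu_B(d\zeta)=(\pi\lambda^2)^{-n}\det(B^*B)\,e^{-\|B\zeta\|^2/\lambda^2}d\zeta .
$$
It is a Gaussian probability measure if $B$ is injective, and zero otherwise. Let $c^2=\varepsilon/56$. Say that $\zeta$ *marks* $i\in I$ if
$$
w(i,\{j\in S:|\zeta_j|\ge c\})\ge\theta'/2\qquad\text{and}\qquad|(Y\zeta)_i|\le\lambda/c .
$$
Let $\mathcal Z$ be the set of vectors which mark at least $|Q|+\varepsilon n/2$ indices.

*Step 2: lower bound for $\nu_B(\mathcal Z)$.* On $\mathcal E_t$ take $\zeta=u+\zeta_0$, where $\zeta_0$ has law $\nu_B$. A circular Gaussian variable centered outside the open unit disc has modulus less than $c$ with probability at most $2c^2$, whatever its variance. So the first marking condition fails with probability at most $4c^2$.

Also $\mathbb E\|B\zeta\|^2\le3\lambda^2n$. The expected number of unmarked indices is therefore at most $7c^2n=\varepsilon n/8$, and $\zeta\in\mathcal Z$ with probability at least $1/2$. The density of the law of $\zeta$ with respect to $\nu_B$ has second moment $\exp(2\|Bu\|^2/\lambda^2)\le e^{4n}$. By Cauchy–Schwarz,
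$$
\nu_B(\mathcal Z)\ge\tfrac14e^{-4n}\qquad\text{on }\mathcal E_t .\tag{3.3}
$$

*Step 3: upper bound.* By the Cauchy–Binet formula, $|\det B_{\mathcal R}|^2/\det(B^*B)$ is a probability distribution on the sets $\mathcal R$ of $n$ rows of $B$. For $j\in Q^c$, it selects the row $Ke_j^T$ with probability
$$
K^2(B^*B)^{-1}_{jj}\ge K^2/(B^*B)_{jj}\ge1-\|Ye_j\|^2/K^2 .
$$
On $\mathcal E_t$ it thus omits at most $\varepsilon n/8$ of these rows on average. Hence, with probability at least $1/2$, the set $\mathcal R$ contains at most $|Q|+\varepsilon n/4$ rows of $Y$. Call such sets admissible. Since $\|B\zeta\|\ge\|B_{\mathcal R}\zeta\|$,
$$
\nu_B\le2\sum_{\mathcal R\text{ admissible}}\nu_{B_{\mathcal R}}\qquad\text{on }\mathcal E_t .\tag{3.4}
$$

Fix an admissible $\mathcal R$, and let $I'$ consist of the indices of $I$ whose rows are not in $\mathcal R$. Condition on everything except the pairs $(X_{ij},X_{ji})$ with $i\in I'$ and $j\in S$. Because $S\subset D$, this determines $B_{\mathcal R}$.

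For fixed $\zeta$, the indices of $I'$ are now marked independently. By (3.1), each is marked with probability at most $p=C(\lambda/c^2+\varepsilon_n)/\sqrt{\theta'}$. Every $\zeta\in\mathcal Z$ marks at least $\varepsilon n/4$ of them, so $\mathbb E\nu_{B_{\mathcal R}}(\mathcal Z)\le2^np^{\varepsilon n/4}$.

There are at most $4^n$ sets $\mathcal R$. Together with (3.3) and (3.4) this gives
$$
\mathbb P(\mathcal E_t)\le8e^{4n}8^np^{\varepsilon n/4},
$$
which is at most $(8e)^{-n}$ if $\tau$ is small. ∎

We now pass to all smaller scales, at the price of a small exceptional set of coordinates. It is essential that this set does not depend on $z$. Let $\|u\|_{J,m}$ be the norm of $u_{J^c}$ after deleting its $m-1$ largest coordinates.

**Proposition 3.5.** *For every $\varepsilon\in(0,1)$ there are a constant $L\ge1$, a set $J$ depending only on $X$, and an event $\Omega_0$ such that the following holds. We have $\mathbb E|J|\le\varepsilon n$ and $\mathbb P(\Omega_0^c)\le2e^{-n}$. Either $J=[n]$ or $\|A\|_{HS}^2\le Ln$. On $\Omega_0$, for all $u$, all $1\le m\le n$ and all sets $E$ with $|E|\le3$,*
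$$
\|u\|_{J,m}\le(2n/m)^L\big(\|(Au)_{E^c}\|+\sqrt n\,q_\varepsilon(u)\big).\tag{3.5}
$$
*The same inequality holds for $A^T$.*

*Proof.* Let $\delta=\gamma\varepsilon/100$, and take $\theta$ from d) with parameter $\delta/4$. Choose $K_1$ such that $\mathbb P(\|X+M\|_{HS}^2>K_1n)\le\varepsilon/4$. Take $\tau$ from Lemma 3.4 with parameters $\theta$, $\delta$ and $K_0=(\sqrt{K_1}+R+1)^2$.

Let $\Omega_0$ be the event that the lemma holds for $A$ and for $A^T$. If $\|X+M\|_{HS}^2>K_1n$, or if the lemma fails for $X+M$ or for its transpose, put $J=[n]$. In that case (3.5) is trivial.

*Step 1: construction of $J$.* Let $Y$ be $X+M$ or its transpose. A *witness* for a set $J$ consists of sets $S\subset T$ and a vector $u$ such that
$$
S\cap J=\emptyset,\qquad1\le|S|\le\delta n,\qquad|T|\le4|S|,\qquad|u_j|\ge1\ \text{ on }S,
$$
$$
\|u_{(J\cup T)^c}\|^2+\|(Yu)_{(J\cup T)^c}\|^2\le\tau^2|S| .
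$$
Start from $J=\emptyset$. As long as there is a witness for either choice of $Y$, replace $J$ by $J\cup T$. The successive sets $S$ are disjoint. We claim that their total size never reaches $2\delta n$.

Otherwise, stop when it first does. Then $|J|\le12\delta n$, and for one choice of $Y$ the witnesses $u^k$ have total size between $\delta n$ and $3\delta n$. Put $u=\sum\pm u^k$ with independent random signs. Then
$$
\mathbb E\big(\|u_{J^c}\|^2+\|(Yu)_{J^c}\|^2\big)\le3\delta\tau^2n ,
$$
so (3.2) holds with $Q=D=J$ with probability at least $3/4$.

Each index in the corresponding sets $S$ has $|u_j|\ge1$ with probability at least $1/2$. So with probability at least $1/3$ there are at least $\delta n/4$ such indices. For some choice of signs both events occur. Lemma 3.4 and d) then give $\gamma n\le25\delta n$, which is false.

Thus the process ends with a set $J$ which has no witness, and $|J|\le12\delta n$. Including the case $J=[n]$, we get $\mathbb E|J|\le\varepsilon n$.

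*Step 2: scales below $\delta n$.* Fix $u$ and $E$. Write $\phi(m)=\|u\|_{J,m}$ and $h=\|(Au)_{E^c}\|$. For $m\le\delta n$, let $t$ be the $m$-th largest modulus of a coordinate of $u_{J^c}$. Let $S$ index the $m$ largest of these coordinates, and let $T$ consist of $E$ and the indices of the $2m-1$ largest.

If $t>0$, then $(S,T,u/t)$ is not a witness. Since $(X+M)u=Au+zu$, it follows that
$$
\tau\sqrt m\,t\le(1+R)\phi(2m)+h .
$$
As $\phi(m)\le\sqrt m\,t+\phi(2m)$, we obtain
$$
\phi(m)+h\le C\,(\phi(2m)+h).\tag{3.6}
$$

*Step 3: scales above $\delta n$.* Put $\psi(m)=\|u\|_{\emptyset,m}\ge\phi(m)$ and $b=\lceil\delta n\rceil$. For $\delta n\le m\le(1-\varepsilon)n$, let $t$ be the $m$-th largest modulus of a coordinate of $u$. We claim that $\tau\sqrt n\,t\le\psi(m+b)+h$ on $\Omega_0$.

If not, apply Lemma 3.4 to $u/t$, with $D=E$ and with $Q$ indexing the $m+b-1$ largest coordinates. The set $T$ of the $m$ largest coordinates then has $|\Gamma_\theta(T)|\le m+3\delta n$, contrary to d). Therefore
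$$
\psi(m)+h\le C\,(\psi(m+b)+h).\tag{3.7}
$$

Apply (3.6) at most $\log_2(2n/m)$ times, and then (3.7) at most $1/\delta$ times. Finally, $\psi(m)\le\sqrt n\,q_\varepsilon(u)$ for $m>(1-\varepsilon)n$. This proves (3.5). The proof for $A^T$ is identical. ∎

A vector may be large at most coordinates and still be small at all neighbours of a given index $i$. The next lemma rules this out for most $i$, even when the vector depends on $i$.

**Lemma 3.6.** *For all $r$ and $\delta>0$ there is $\theta>0$ with the following property. Let the vectors $u^i$, $i\in I\subset[n]$, lie in a subspace of dimension at most $r$. Suppose that each set $T_i=\{j:|u^i_j|\ge\mu\}$ has at least $(1-\gamma/4)n$ elements. Then $w(i,T_i)\ge\theta$ for all but $\delta n$ indices $i\in I$.*

*Proof.* It suffices to find one such index in any $I_0\subset I$ with $|I_0|\ge\delta n$. Write $u^i_j=\alpha_i\cdot\beta_j$ with $\alpha_i,\beta_j\in\mathbb C^r$. Then the relation $j\in T_i$ is given by one polynomial inequality of degree four.

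Start with $V=[n]$. While $|V|\ge\gamma n/2$, each $i\in I_0$ is related to at least half of $V$. Theorem A.2 gives subsets $I_1\subset I_0$ and $V_1\subset V$, each of relative size at least $c(r)$, with $V_1\subset T_i$ for all $i\in I_1$. Replace $I_0$ by $I_1$ and $V$ by $V\setminus V_1$.

The process stops after boundedly many steps. At that point $|I_0|\ge\delta'n$ with $\delta'=\delta'(r,\delta,\gamma)>0$. The set $T=V^c$ has at least $(1-\gamma/2)n$ elements and lies in every $T_i$, $i\in I_0$.

By d), $|\Gamma_{\theta'}(I_0)\cap T|\ge\gamma n/2$ for some $\theta'>0$. Since $w$ is symmetric, $\sum_{i\in I_0}w(i,T)\ge\theta'\gamma n/2$. So some $i\in I_0$ has $w(i,T_i)\ge\theta'\gamma/2$. ∎

### 3.3. Invertibility

Fix $\kappa>0$. Put $\Lambda=e^{\kappa n}$ and $q=q_{\gamma/4}$.

**Corollary 3.7.** *There are random sets $J$ with $\mathbb E|J|=o(n)$, and events $\Omega_1$ with $\mathbb P(\Omega_1)\to1$, such that on $\Omega_1$ we have $\|A\|_{HS}\le n$ and*
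$$
\|u\|\le\Lambda\big(\|(Au)_{E^c}\|+q(u)\big)\tag{3.8}
$$
*for all $u$ and all $E\subset J^c$ with $|E|\le3$. The same holds for $A^T$.*

*Proof.* Use Proposition 3.5 with $m=1$, and let $\varepsilon\to0$ so slowly that the proposition applies and $(2n)^L\le\Lambda^{1/4}$. This bounds $\|u_{J^c}\|$. By Lemma 3.3, $\|A_{J,J}^{-1}\|\le e^{\ell_J}\le\Lambda^{1/4}$ with probability tending to one. It remains to use
$$
\|u_J\|\le\|A_{J,J}^{-1}\|\big(\|(Au)_J\|+n\|u_{J^c}\|\big).\qquad∎
$$

We first treat submatrices with more rows than columns. For them the dependence within pairs causes no difficulty. Let $\mathcal G(E,F)$ be the event that
$$
\|u\|\le\Lambda^7\big(\|(Au)_{E^c}\|+\|u_F\|\big)\qquad\text{for all }u,\tag{3.9}
$$
and that the same holds for $A^T$.

**Lemma 3.8.** *Uniformly over nonrandom sets $E,F$ with $|E|<|F|\le3$,*
$$
\mathbb P(\mathcal G(E,F)^c)\le o(1)+\sum_{j\in E\cup F}\mathbb P(j\in J).
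$$

*Proof.* By symmetry it is enough to consider $A$. We work on $\Omega_1\cap\{E\cup F\subset J^c\}$. If (3.9) fails, there is a unit vector $u$ which vanishes on $F$ and satisfies $\|(Au)_{E^c}\|\le\Lambda^{-6}$. By (3.8), $q(u)\ge1/(2\Lambda)$.

For $k\notin E\cup F$ choose a unit vector $v^k$ which vanishes on $E\cup\{k\}$ and for which $A^Tv^k$ vanishes outside $F\cup\{k\}$. There are more unknowns than equations, and the equations involve only $A^{(k)}$. We may therefore choose $v^k$ as a function of $A^{(k)}$.

Now $v^k\cdot Au=(A^Tv^k)_k\,u_k$. So for at least $3n/4$ indices $k$,
$$
\|(A^Tv^k)_{F^c}\|=|(A^Tv^k)_k|\le2\Lambda^{-5}.\tag{3.10}
$$
For these $k$, inequality (3.8) for $A^T$ gives $q(v^k)\ge1/(2\Lambda)$.

Let $H$ be spanned by the right singular vectors of $(A^T)_{F^c,[n]}$ with singular value at most $1/\Lambda$, including the kernel. By (3.10), $v^k$ is within distance $2\Lambda^{-4}$ of $H$. Moreover,
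$$
\dim H\le3+N(A,1/\Lambda)\le3+\ell_{[n]}/(\kappa n).
$$
By Lemma 3.3, $\mathbb P(\dim H>r)\le C/(\kappa(r-3))$.

Suppose that $\dim H\le r$. Apply Lemma 3.6 to the projections of the vectors $v^k$ onto $H$, with $\mu=1/(3\Lambda)$ and $\delta=1/4$. We find at least $n/2$ indices $k$ which satisfy (3.10) and
$$
w\big(k,\{j:|v^k_j|\ge1/(4\Lambda)\}\big)\ge\theta(r).
$$
For a fixed $k$ this has probability $o(1)$. Indeed, conditionally on $z$ and $A^{(k)}$, we can apply (3.1) to $(A^Tv^k)_k=\sum_{j\ne k}v^k_j(X_{jk}+M_{jk})$. Use Markov's inequality, and then let $r\to\infty$. ∎

*Proof of Theorem 3.1.* Since $\kappa$ is arbitrary, it suffices to show that $\mathbb P(s_n(A)\le\Lambda^{-20})\to0$. Almost surely all the matrices $A^{(i)}$ are invertible. For a given $i$ write $g=(A^{(i)})^{-1}$, indexed by $[n]\setminus\{i\}$.

*Step 1: most relevant entries of $g$ are not small.* Let $i,l,j_1,j_2$ be distinct, and suppose that
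$$
\Omega_1\cap\mathcal G(\{i\},\{i,l\})\cap\mathcal G(\{i,l\},\{i,j_1,j_2\})
$$
occurs. Take a unit vector $v$ with $\|(A^{(i)})^Tv\|=1/\|g\|$. Then $\|g\|\,|v_l|\le\|ge_l\|$. Extend $v$ by $v_i=0$ and apply (3.9) for $A^T$. This gives
$$
\|g\|\le\Lambda^7(1+\|ge_l\|)\le(n+1)\Lambda^7\|ge_l\| .
$$
Next apply (3.9) to $ge_l$, also extended by zero, to get $\|ge_l\|\le\Lambda^7(|g_{j_1l}|+|g_{j_2l}|)$.

Call a pair $(j,l)$ *small* if $|g_{jl}|<\Lambda^{-15}\|g\|$. We have shown that $(j_1,l)$ and $(j_2,l)$ are not both small. Put $\pi_i=\sum_{(j,l)\text{ small}}w_{ij}w_{il}$. By Cauchy–Schwarz,
$$
\pi_i^2\le\sum_{l,j_1,j_2}w_{il}w_{ij_1}w_{ij_2}\,\mathbf 1\big((j_1,l)\text{ and }(j_2,l)\text{ are small}\big).
$$
Triples with a repeated index contribute $o(1)$. The row and column sums of $w$ are at most $1$, so Lemma 3.8 yields
$$
\frac1n\sum_i\mathbb E\pi_i^2\le o(1)+\frac Cn\,\mathbb E|J|=o(1).\tag{3.11}
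$$

*Step 2: reduction to a quadratic form.* Let $x$ and $y$ be the $i$-th row and column of $A$ without $A_{ii}$, and put $\Sigma_i=A_{ii}-x^Tgy$. For every $u$,
$$
\Sigma_iu_i=(Au)_i-x^Tg\,(Au)_{[n]\setminus\{i\}} .
$$
Suppose that $\Omega_1$ occurs and that $\|Au\|\le\Lambda^{-20}$ for a unit vector $u$. By (3.8), at least $7n/8$ indices have $|u_i|\ge1/(2\Lambda)$. Since $\|g\|\ge1/n$, these indices satisfy
$$
|\Sigma_i|\le\Lambda^{-18}\|g\| .\tag{3.12}
$$
By d), at least $7n/8$ indices have $w(i,[n])\ge\theta$, for a constant $\theta>0$. In view of (3.11) and Markov's inequality, it remains to prove the following for such $i$. Conditionally on $z$, $A^{(i)}$ and $A_{ii}$, if $\pi_i\le\theta^2/100$, then (3.12) has probability $o(1)$, uniformly.

*Step 3: decoupling.* Split $[n]\setminus\{i\}$ into sets $I_1,I_2$ with $w(i,I_1),w(i,I_2)\ge\theta/3$. Let $I_1'$ consist of those $j\in I_1$ for which
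$$
w\big(i,\{l\in I_2:(j,l)\text{ is not small}\}\big)\ge\theta/6 .
$$
Then $w(i,I_1')\ge\theta/3-6\pi_i/\theta\ge\theta/4$.

Let $\Sigma_i'$ be obtained by resampling the pairs $(X_{il},X_{li})$, $l\in I_2$. By Cauchy–Schwarz,
$$
\mathbb P(|\Sigma_i|\le t)^2\le\mathbb P(|\Sigma_i'-\Sigma_i|\le2t).
$$
Given these pairs and their copies, $\Sigma_i'-\Sigma_i$ equals a constant plus $\sum_{j\in I_1}(a_jX_{ij}+b_jX_{ji})$, where
$$
a_j=\sum_{l\in I_2}g_{jl}(X_{li}-X'_{li}).
$$
By (3.1), $\mathbb P(|a_j|\le\Lambda^{-16}\|g\|)=o(1)$ for each $j\in I_1'$. Hence, with probability $1-o(1)$, the indices with $|a_j|>\Lambda^{-16}\|g\|$ have weight at least $\theta/8$. A second application of (3.1), with $t=\Lambda^{-18}\|g\|$, completes the proof. ∎

## 4. Uniform integrability of the logarithm

**Theorem 4.1.** *Under the assumptions of Section 3, for every $\varepsilon'>0$,*
$$
\lim_{\eta\to0}\limsup_{n\to\infty}\mathbb P\Big(\frac1n\sum_k\log_+\frac{\eta}{s_k(A)}>\varepsilon'\Big)=0 .
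$$

The proof rests on a count of the small singular values which is valid at every scale.

**Proposition 4.2.** *Let $\varepsilon\le\gamma/4$, and let $J$ be the set from Proposition 3.5. There are $c,C,\eta_0>0$, depending on $\varepsilon$, such that for all $0<\eta\le\eta_0$*
$$
\mathbb EN(A,\eta)\le3\,\mathbb EN(A_{J,J},4\eta^{1/8})+C(1+n\eta^c).
$$

*Proof.* Choose $i$ uniformly from $[n]$. Let $A'$ be obtained from $A$ by resampling the $i$-th row and column of $X$. Put $\Delta(A)=\det(A^*A+\eta^2I)$ and $N=N(A,\eta)$. Let $c=1/(50L)$, let $k_0$ be a large absolute constant, and consider the event
$$
\mathcal E=\Omega_0\cap\big\{N\ge N(A_{J,J},4\eta^{1/8})+Ln\eta^{1/4}+k_0+n\eta^c\big\}.
$$
We shall prove that
$$
\mathbb P\big(\Delta(A')>\Delta(A)\mid X,z\big)\ge0.9\qquad\text{on }\mathcal E .\tag{4.1}
$$

Assume (4.1) for the moment, and put $s=\operatorname{sgn}(\Delta(A')-\Delta(A))$ and $N'=N(A',\eta)$. The pair $(A,A')$ is exchangeable, so $\mathbb E(N+N')s=0$. Since $\operatorname{rk}(A-A')\le2$, we have $|N-N'|\le2$, and hence $\mathbb ENs\le1$. By (4.1),
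$$
0.8\,\mathbb EN\mathbf 1_{\mathcal E}\le1+\mathbb EN\mathbf 1_{\mathcal E^c}.
$$
Thus $\mathbb EN\le2+3\,\mathbb EN\mathbf 1_{\mathcal E^c}$, which implies the proposition.

To prove (4.1), fix $(X,z)$ in $\mathcal E$. Note that $J\neq[n]$, so $\|A\|_{HS}^2\le Ln$.

*Step 1: almost null vectors that are visible outside $J$.* Let $H_0$ be spanned by the right singular vectors of $A$ with singular value at most $\eta$. Diagonalize the form $\|u_{J^c}\|^2$ on $H_0$. This gives $H_0=H\oplus H_1$, where $\|u_{J^c}\|\ge\eta^{1/4}\|u\|$ on $H$ and $\|u_{J^c}\|\le\eta^{1/4}\|u\|$ on $H_1$.

At most $Ln\eta^{1/4}$ singular values of $A$ exceed $\eta^{-1/8}$. So on a subspace of $H_1$ of at most that codimension,
$$
\|A_{J,J}u_J\|\le\eta\|u\|+\eta^{-1/8}\|u_{J^c}\|\le4\eta^{1/8}\|u_J\| .
$$
It follows that $k:=\dim H\ge k_0+n\eta^c$.

*Step 2: a plane of spread vectors.* Take independent Gaussian vectors $u^1,u^2\in H$ whose restrictions to $J^c$ are standard complex Gaussian vectors in the $k$-dimensional space $\{u_{J^c}:u\in H\}$. Their covariance is at most $\eta^{-1/2}P_H$, where $P_H$ is the orthogonal projection onto $H$. Their coordinates in $J^c$ have variances at most $1$, with sum $k$.

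If $k_0$ is large, then with probability at least $0.99$ all vectors $u=t_1u^1+t_2u^2$ with $|t_1|^2+|t_2|^2=1$ satisfy
$$
k/2\le\|u_{J^c}\|^2\le2k,\qquad\sum_{j\notin J}|u_j|^4\le10^4k .
$$
For $m=\lceil10^{-6}k\rceil$, Cauchy–Schwarz then gives $\|u\|_{J,m}\ge\sqrt k/2$. Also $\|Au\|\le\eta^{3/4}\sqrt{2k}$ and $(2n/m)^L\le C\eta^{-1/50}$. For small $\eta_0$, inequality (3.5) yields $q_\varepsilon(u)\ge\eta^{1/10}$ for all these $u$.

Put $v^i=u^1_iu^2-u^2_iu^1$. For at least $0.99n$ indices $i$ we have $|u_i^1|\ge\eta^{1/10}$, and hence $q_\varepsilon(v^i)\ge\eta^{1/5}$. By Lemma 3.6 with $r=2$, at least $0.98n$ indices satisfy
$$
w(i,\{j:|v^i_j|\ge\eta^{1/5}\})\ge\theta .
$$
Let $x'$ be the $i$-th row of $A'$. By (3.1), for a small constant $c_1>0$,
$$
|x'\cdot v^i|\ge c_1\eta^{1/5}\tag{4.2}
$$
with probability at least $0.96$ over $u^1,u^2,i$ and $x'$.

*Step 3: the determinant increases.* For a standard Gaussian vector $u$ in $H$, the determinant of the covariance matrix of $(u_i,x'\cdot u)$ equals
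$$
V=\max_{u\in H,\ \|u\|=1}|u_i|^2\ \cdot\max_{u\in H,\ \|u\|=1,\ u_i=0}|x'\cdot u|^2 .
$$
The number $x'\cdot v^i$ is a $2\times2$ determinant with independent Gaussian columns. Therefore $\mathbb E(|x'\cdot v^i|^2\mid i,x')\le2\eta^{-1}V$. Markov's inequality and (4.2) give $V\ge c_1^2\eta^{7/5}/200$ with probability at least $0.95$.

We use the notation of Lemma A.3, with primes referring to $A'$. A positive definite matrix $S$ satisfies $x^TS^{-1}\bar x\ge|x\cdot u|^2/(u^*Su)$ for all $u\neq0$. Apply this to $A^*A+\eta^2I$ and to $A^{(i)*}A^{(i)}+\eta^2I$, with the two maximizers in the definition of $V$. We obtain $b_i\alpha'\ge V/(4\eta^2)$.

So $b_i\alpha'>1$ with probability at least $0.95$, if $\eta_0$ is small. The same argument for $A^T$ gives $a_i\beta'>1$ with probability at least $0.95$. Since $A'^{(i)}=A^{(i)}$, Lemma A.3 shows that $\Delta(A')/\Delta(A)\ge a_ib_i\alpha'\beta'$. This proves (4.1). ∎

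*Proof of Theorem 4.1.* Fix $\varepsilon\le\gamma/4$ and $\kappa>0$. By Theorem 3.1, with probability tending to one,
$$
\sum_k\log_+\frac\eta{s_k(A)}=\int_{e^{-\kappa n}}^\eta N(A,t)\,\frac{dt}t .
$$
For small $\eta$ we have $\int_0^\eta N(A_{J,J},4t^{1/8})\,dt/t\le8\ell_J$. By Proposition 4.2 and Lemma 3.3, the expectation of the integral in the display is at most
$$
n\big(C\sqrt\varepsilon+C_\varepsilon\kappa+C_\varepsilon\eta^c\big),
$$
where $C$ does not depend on $\varepsilon$. Apply Markov's inequality. Then let $n\to\infty$, $\kappa\to0$, $\eta\to0$ and $\varepsilon\to0$, in this order. ∎

## 5. Convergence of singular values

This part is standard, and we include it for completeness.

**Theorem 5.1.** *Assume* a), b), c) *and $\operatorname{rk}F=o(n)$. For every $z\in\mathbb C$, the measures $\nu_n(z)$ converge weakly in probability to a probability measure which depends only on $z$ and $\rho$.*

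*Proof.* By interlacing we may take $F=0$. Delete the diagonal, truncate the entries at a level tending to zero slowly, and recenter them. Then set to zero the rows and columns of the $o(n)$ indices whose row or column variance sum exceeds $2$. By b) and c), the total change has expected squared Hilbert–Schmidt norm $o(n)$. So it preserves b) and does not affect the limit. We may thus assume that $X_{ii}=0$, that $|X_{ij}|\le\varepsilon_n\to0$, and that all row and column variance sums are at most $2$.

Let $G$ be the inverse of the matrix $\mathcal H$ of Lemma A.3 for $X-zI$. Regard it as an $n\times n$ array of $2\times2$ blocks $G_{ij}$, and define $G^{(i)}$ in the same way from $X^{(i)}$. Both have norm at most $1/\eta$. The Schur complement formula reads
$$
G_{ii}^{-1}=Z-\sum_{j,k\ne i}h_{ij}G^{(i)}_{jk}h_{ki},\qquad
Z=\begin{pmatrix}\eta&-z\\ \bar z&\eta\end{pmatrix},\qquad
h_{ij}=\begin{pmatrix}0&X_{ij}\\-\bar X_{ji}&0\end{pmatrix}.
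$$
Given $G^{(i)}$, the double sum has variance $O(\varepsilon_n^2/\eta^2)$. Its mean is $\sum_j\mathcal S_{ij}(G^{(i)}_{jj})$, where
$$
\mathcal S_{ij}(g)=\begin{pmatrix}-\sigma_{ij}^2g_{22}&\rho_{ij}g_{21}\\ \bar\rho_{ij}g_{12}&-\sigma_{ji}^2g_{11}\end{pmatrix},\qquad\rho_{ij}=\mathbb EX_{ij}X_{ji}.
$$
Extend $G^{(i)}$ by zeros. Then $G-G^{(i)}$ has rank at most $2$ and norm at most $2/\eta$. So replacing $G^{(i)}_{jj}$ by $G_{jj}$ changes the mean by $O(\varepsilon_n^2/\eta)$.

Let $\mathcal S$ be the map $\mathcal S_{ij}$ with $(\sigma_{ij}^2,\sigma_{ji}^2,\rho_{ij})$ replaced by $(1,1,\rho)$. For large $\eta$, the contraction principle gives a unique solution of $m^{-1}=Z-\mathcal S(m)$ with $\|m\|\le2/\eta$. From the identity $G_{ii}-m=G_{ii}(m^{-1}-G_{ii}^{-1})m$ and from b) we obtain
$$
\frac1n\sum_i\mathbb E\|G_{ii}-m\|\le\frac C{\eta^2}\cdot\frac1n\sum_j\mathbb E\|G_{jj}-m\|+o(1).
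$$
Hence, for all large $\eta$,
$$
\int\frac{\eta}{x^2+\eta^2}\,\nu_n(z)(dx)\to m_{11}
$$
in probability. These transforms determine a measure on $[0,\infty)$. The second moments of $\nu_n(z)$ are bounded in expectation, which gives tightness and completes the proof. ∎

## Appendix

**Theorem A.1** (Esseen [5]). *Let $Y_j$ be independent real random variables, and let $\tilde Y_j$ be the difference of two independent copies of $Y_j$. There is an absolute constant $C$ such that, for every $\lambda>0$,*
$$
\sup_y\mathbb P\Big(\Big|\sum_jY_j-y\Big|\le\lambda\Big)\le C\Big(\sum_j\mathbb E\min(1,\tilde Y_j^2/\lambda^2)\Big)^{-1/2}.
$$

**Theorem A.2** ([6]; see [7, Theorem 1.1]). *For all $d$ and $D$ there is $c>0$ with the following property. Let $P_1,P_2\subset\mathbb R^d$ be finite, and let $f$ be a real polynomial of degree at most $D$. If $f\ge0$ on at least half of $P_1\times P_2$, then $f\ge0$ on $P_1'\times P_2'$ for some $P_i'\subset P_i$ with $|P_i'|\ge c|P_i|$.*

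Repeated points are allowed, since an extra coordinate can separate them.

**Lemma A.3.** *Let $A$ be a square matrix, $\eta>0$ and $B=A^{(i)}$. Let $x,y$ be the $i$-th row and column of $A$ without $A_{ii}$. Put*
$$
a_i=\eta(AA^*+\eta^2I)^{-1}_{ii},\qquad b_i=\eta(A^*A+\eta^2I)^{-1}_{ii},
$$
$$
\alpha=\eta+\eta\,x^T(B^*B+\eta^2I)^{-1}\bar x,\qquad\beta=\eta+\eta\,y^*(BB^*+\eta^2I)^{-1}y .
$$
*Then*
$$
\alpha\beta\le\frac{\det(A^*A+\eta^2I)}{\det(B^*B+\eta^2I)}\le\frac1{a_ib_i}.
$$

*Proof.* The matrix
$$
\mathcal H=\begin{pmatrix}\eta I&A\\-A^*&\eta I\end{pmatrix}
$$
has determinant $\det(A^*A+\eta^2I)$. The diagonal entries of its inverse at the places $i$ and $n+i$ are $a_i$ and $b_i$. The Schur complement on these two places is
$$
\begin{pmatrix}\alpha&\Sigma\\-\bar\Sigma&\beta\end{pmatrix},\qquad\Sigma=A_{ii}-x^TB^*(BB^*+\eta^2I)^{-1}y .
$$
So the ratio of determinants is $D=\alpha\beta+|\Sigma|^2\ge\alpha\beta$, and $a_ib_i=\alpha\beta/D^2\le1/D$. ∎
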